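# The Semantic Tree-Width Problem for Regular Queries is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every fixed $k\ge 1$, it is undecidable whether a regular query is equivalent to a regular query of tree-width at most $k$. Regular queries close conjunctive path queries under transitive closure, and their equivalence problem is decidable. Our result answers a question of Figueira and Morvan, who proved decidability for unions of conjunctive two-way regular path queries. The same reduction shows that definability in the positive calculus of relations with transitive closure is undecidable, and so is definability in PDL with intersection and converse. Although an equivalent query of small tree-width admits no computable size bound, its existence still makes evaluation fixed-parameter tractable.

The proof reads a path of a tree decomposition as a string of bags. We construct a query whose transitive closures can all cross such a string, within width $k$, only if the string traces a computation of a counter machine.

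**Keywords.** Regular queries, Tree-width, Calculus of relations, Undecidability

## 1 Introduction

*Regular queries* [16] are non-recursive Datalog programs over edge-labelled graphs in which the auxiliary predicates are binary and may occur under transitive closure. They contain conjunctive queries, unions of conjunctive two-way regular path queries (UC2RPQs), and the positive calculus of relations with transitive closure (PCoR\*). Their containment problem is 2ExpSpace-complete [16].

The *tree-width* of a regular query is the largest tree-width of a rule body. Queries of bounded tree-width can be evaluated in polynomial time, so it is useful to know whether a query can be rewritten into one of them. The *semantic tree-width $k$ problem* for a query language asks whether a given query is equivalent to a query of that language with tree-width at most $k$.

For conjunctive queries, the problem is solved by computing the core [6]. For UC2RPQs, Barceló, Romero, and Vardi [2] proved decidability for $k=1$, and Figueira and Morvan [9] proved it for every $k$. Bounded semantic tree-width also makes the evaluation of UC2RPQs fixed-parameter tractable [18, 9, 7]. For regular queries, Figueira and Morvan left both decidability and fixed-parameter tractability open; see [13, Question V.10.8] and [9, §10]. We know of no earlier answer for any $k\ge1$.

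**Contributions.** Our main result answers the decidability question negatively.

**Theorem 1.** *For every $k\ge1$, the semantic tree-width $k$ problem for regular queries is $\Sigma^0_1$-complete, and hence undecidable. This holds even for inputs of tree-width at most $k+1$.*

The theorem is not sensitive to how tree-width is lifted to nested queries, and it holds over a fixed alphabet (Remarks 17 and 18). The reduction also applies to two definability problems. Here ICPDL is propositional dynamic logic with intersection and converse [11], and CPDL⁺ is its extension by conjunctive programs [8].

**Theorem 2.** *It is undecidable whether a binary regular query is equivalent to a PCoR\* term. It is also undecidable whether a CPDL⁺ formula is equivalent, over all Kripke structures, to an ICPDL formula.*

Since equivalence of regular queries is decidable, Theorem 1 has the following consequence.

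**Corollary 3.** *Let $k\ge1$. For regular queries $\Gamma$ of semantic tree-width at most $k$, no computable function of $\Gamma$ bounds the size of a smallest equivalent regular query of tree-width at most $k$.*

Rewriting the query therefore gives no computable bound on the cost of evaluation. A short automata argument avoids the rewriting and answers the second question.

**Theorem 4.** *For every $k\ge 1$ there is a computable function $f$ such that regular queries $\Gamma$ of semantic tree-width at most $k$ can be evaluated on finite structures $\mathcal M$ in time $f(\|\Gamma\|)\cdot\|\mathcal M\|^{O(k)}$.*

The proof of Theorem 1 shares a viewpoint with Nakamura's treatment of relational Kleene algebra with graph loop [15], which builds on [14]. There a path decomposition is a string of bags, and a decomposition theorem cuts each run of an automaton into pieces with both ends in one bag. This works because a run cannot pass from the left of a bag to its right without entering it. As a result, a string automaton can check the runs.

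In our proof, by contrast, the runs check the string. Our query requires several transitive closures, called *threads*, between two cliques. In a tree decomposition of a model, every thread must cross the string of bags between these cliques. Two threads force the intersection of consecutive bags to contain the positions of two heads. The other threads force each bag to perform one step of a machine, forwards or backwards.

**Related and future work.** The closest work is [9], whose decidability proof shortens long non-branching paths in tree decompositions. Two features of our construction account for the different outcome.

- A path crosses a separator at a single vertex. One step of an iterated *intersection* can occupy the whole separator, and this prevents shortening.
- Each thread defines an equivalence relation. A rewriting may therefore reroute it along a computation without changing the meaning of the query.

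Semantic acyclicity is undecidable under full tuple-generating dependencies, although containment is decidable there [1]. Our result needs no dependencies. Relating a halting computation to a bounded unfolding is familiar from the undecidability of Datalog boundedness [10], and constraining bags by connected sets is the idea behind brambles [19]. Theorem 4 uses standard tools and is close to the canonical Datalog programs for monadic second-order (MSO) sentences in [3].

We leave open whether semantic tree-width can be approximated within an additive constant. Our reduction also says nothing about conjunctions of PCoR\* terms in which intersection is restricted to graph loop.

**Organization.** §2 fixes notation and §3 introduces regular queries. §4 defines the machines, and §5 translates them into queries. §6 proves the decomposition theorem. §7 derives Theorems 1 and 2, and §8 proves Theorem 4.

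## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$ and $\sqcup$ for disjoint union.

### 2.1 Structures

A *structure* $\mathcal M$ over a finite alphabet $\Sigma$ consists of a set $|\mathcal M|$ of vertices and a binary relation for each letter. A *homomorphism* is a map between vertex sets that preserves these relations. Walks, components, and tree decompositions refer to the underlying undirected graph. The *neighbours* of a vertex set are the vertices outside it that are adjacent to one of its members.

### 2.2 Tree decompositions and skeletons

A *tree decomposition* of a graph is a tree of vertex sets, called *bags*, such that every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Its *width* is the largest bag size minus one. The *tree-width* of the graph is the least width of a tree decomposition. We use the following standard facts.

- **(T1)** Every clique lies in a bag.
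- **(T2)** For adjacent bags $W,W'$, the set $W\cap W'$ meets every walk from a bag on the side of $W$ to a bag on the side of $W'$. After deleting a bag $W$, each component has all its neighbours in $W\cap W'$ for a single adjacent bag $W'$.
- **(T3)** Tree-width at most $k$ is preserved by deletions, by edge contractions, and by gluing two such graphs along a vertex or an edge.
- **(T4)** A finite graph of tree-width at most $k$ with more than $k$ vertices has a tree decomposition in which every bag has $k+1$ vertices and adjacent bags share exactly $k$ [4].

A set $U\subseteq|\mathcal B|$ is a *$k$-skeleton* of a finite structure $\mathcal B$ if the substructure induced by $U$ has a tree decomposition of width at most $k$ with the following property: every component of $\mathcal B-U$ has at most two neighbours, and they lie in a common bag. In particular, if $\mathcal B$ has tree-width at most $k$, then $|\mathcal B|$ is a $k$-skeleton.

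## 3 Regular Queries

**Syntax.** A *regular query* over $\Sigma$ is a finite, non-recursive set of rules
$$R(\bar x)\leftarrow\alpha_1,\dots,\alpha_m ,$$
where the variables in $\bar x$ are distinct. Each atom $\alpha_i$ has the form $S(x,y)$, $S^+(x,y)$, or $x=y$, where $S$ is a letter or an auxiliary predicate. Auxiliary predicates are binary. There is one further *answer predicate* of arbitrary arity, whose rules are the *answer rules*.

The graph of a rule has its variables as vertices, with an edge between any two that occur together in an atom. The *tree-width* of a query is the largest tree-width of the graph of a rule.

**Semantics.** A *match* of a rule is an assignment of vertices to its variables that satisfies all atoms, with $S^+$ read as the transitive closure of $S$. A predicate holds for the head tuples of the matches of its rules. We write $\mathcal M\models\Gamma(\bar a)$ if the answer predicate of $\Gamma$ holds for $\bar a$. All predicates are preserved by homomorphisms.

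Two queries are *equivalent* if they have the same answers in all structures. Every answer has a finite witness, so it suffices to consider finite structures. The *semantic tree-width* of $\Gamma$ is the least tree-width of an equivalent regular query.

**Terms.** The terms of PCoR\* are
$$t,s::=\sigma\mid 0\mid \mathsf I\mid\top\mid t+s\mid ts\mid t\cap s\mid t^{\smile}\mid t^*\qquad(\sigma\in\Sigma).$$
The constants denote the empty, identity, and full relations. The operations are union, composition, intersection, converse, and reflexive transitive closure. Composition binds more tightly than $\cap$. We put
$$t^{\circlearrowleft}:=t\cap\mathsf I,\qquad t^{\approx}:=(t+t^{\smile})^*.$$
The term $t^{\approx}$ always denotes an equivalence relation.

Each operation can be defined by rules of tree-width at most $1$. We may therefore use atoms $t(x,y)$ in rules without affecting any tree-width bound $k\ge1$.

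**Witnesses of bounded tree-width.** We need two ways of obtaining a narrow model from a narrow query.

**Proposition 5.** *Let $\Delta$ have tree-width at most $k$, where $k\ge1$, and let $\mathcal M\models\Delta(\bar a)$. Then $\mathcal B\models\Delta(\bar b)$ for some $\bar b$ and some finite $\mathcal B$ of tree-width at most $k+1$ that has a homomorphism to $\mathcal M$.*

*Proof.* Unfold a derivation of $\Delta(\bar a)$, starting from the body of its answer rule. Replace an atom $S^+(x,y)$ by a path of $S$-atoms. Replace an atom $R(x,y)$ with $R$ auxiliary by a fresh copy of the body that derives it.

The inserted graph has tree-width at most $k+1$ even after adding an edge between its two ends. By (T3), the bound $k+1$ is maintained. Finally, contract the equality atoms. The remaining atoms form $\mathcal B$, and the derivation gives the homomorphism. ∎

**Proposition 6.** *Suppose that the answer rules of $\Delta$ have tree-width at most $k$, and let $\mathcal M\models\Delta(\bar a)$ with $\mathcal M$ finite. Then there are a finite $\mathcal B$ with a homomorphism to $\mathcal M$ and a tuple $\bar b$ in a $k$-skeleton of $\mathcal B$ such that $\mathcal B\models\Delta(\bar b)$.*

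*Proof.* Let $\mu$ be a match of an answer rule in $\mathcal M$. Take the variables of this rule as vertices. For each atom, with variables $x$ and $y$, add a fresh copy of $\mathcal M$, and identify $x$ and $y$ with the copies of $\mu(x)$ and $\mu(y)$. The resulting structure $\mathcal B$ maps homomorphically to $\mathcal M$. Each atom holds in its own copy, and hence in $\mathcal B$.

Let $U$ be the set of vertices that come from variables. Variables are identified only along atoms with $\mu(x)=\mu(y)$. Thus $U$ carries a contraction of the graph of the rule, which has tree-width at most $k$. Each copy of $\mathcal M$ meets the rest of $\mathcal B$ only in the ends of its atom. Hence $U$ is a $k$-skeleton. ∎

## 4 Two-Head Machines

We present two-counter machines in a form where a configuration is a pair of objects and each step replaces one of them. Two heads move alternately, each on its own blank tape. On entering a state $q$, the machine moves one head by $\delta(q)$ and observes the *kind* of the new cell, an element of $K:=\{\mathrm{first},\mathrm{mid},\mathrm{last}\}$.

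**Definition 7.** A *machine* $H$ consists of

- a finite set of states $Q=Q_0\sqcup Q_1$, with four distinct states $s_0,f_0\in Q_0$ and $s_1,f_1\in Q_1$;
- a map $\delta\colon Q\to\{-1,0,1\}$;
- a partial map $\mathrm{next}\colon Q\times K\to Q$ that sends $Q_i\times K$ into $Q_{1-i}$.

We require that $\mathrm{next}(s_0,\mathrm{first})=s_1$ and that $\mathrm{next}(f_1,\kappa)$ is never defined. We also forbid *2-cycles*: there are no $q,q',\kappa,\kappa'$ with $\mathrm{next}(q,\kappa)=q'$ and $\mathrm{next}(q',\kappa')=q$.

Let $\bar n=(n_0,n_1)$ be a pair of tape lengths, always with $n_0,n_1\ge2$. The *spots* of *side* $i$ are $(s_i,1)$ and all pairs $(q,j)$ with $q\in Q_i\setminus\{s_i\}$ and $j\in[n_i]$. A spot $u=(q,j)$ of side $i$ has state $\mathrm{st}(u)=q$ and position $\mathrm{pos}(u)=j$. Its kind $\kappa$ is first if $j=1$, last if $j=n_i$, and mid otherwise. We write $\mathrm{next}(u)$ for $\mathrm{next}(q,\kappa)$.

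A *configuration* is a pair of spots $(u,v)$ with $\mathrm{next}(u)=\mathrm{st}(v)$. As there are no 2-cycles, two spots form a configuration in at most one order. For configurations $(u,v)$ and $(v,w)$, we define
$$(u,v)\vdash(v,w)\quad\Longleftrightarrow\quad \mathrm{pos}(w)=\mathrm{pos}(u)+\delta(\mathrm{st}(w)).$$
The *initial* configuration is $((s_0,1),(s_1,1))$. A configuration is *final* if its states are $f_0$ and $f_1$, necessarily in this order. The machine *accepts* $\bar n$ if a final configuration is reachable from the initial one.

**Lemma 8.** *If the initial configuration is connected to a final one by $\vdash$-steps taken in either direction, then $H$ accepts $\bar n$.*

*Proof.* A configuration has at most one successor, and a final configuration has none. The set of configurations that reach a given final one is therefore closed under both predecessors and successors. ∎

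Let $(\varphi_\xi)_{\xi\in\mathbb N}$ be a standard numbering of the partial computable functions, and put $Z_i:=\{\xi\mid\varphi_\xi(\xi)=i\}$. The sets $Z_0$ and $Z_1$ are effectively inseparable. Consequently, a set that contains $Z_0$ and is disjoint from $Z_1$ is undecidable. If it is also recursively enumerable, then it is creative and hence $\Sigma^0_1$-complete [17].

**Proposition 9.** *From $\xi$ one can compute a machine $H_\xi$ with the following properties.*

1. *If $\xi\in Z_0$, there is $N$ such that $H_\xi$ accepts every $\bar n$ within $N$ steps.*
2. *If $\xi\in Z_1$, some $\bar n$ is not accepted by $H_\xi$.*

*Proof.* Compute a deterministic two-counter machine that, started with zero counters, halts and accepts if $\xi\in Z_0$, and halts and rejects if $\xi\in Z_1$ [12].

In $H_\xi$, head $i$ at position $j$ represents the value $j-1$ of counter $i$. Increments and decrements are moves by $\pm1$. For zero tests, the state remembers the kind last observed by each head. Idle moves with $\delta=0$ make the heads alternate, and counting steps modulo $4$ in the state excludes 2-cycles.

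When the counter machine accepts, or a head reaches the last cell of its tape, $H_\xi$ enters $f_0$ and then $f_1$ after at most four idle moves. When the counter machine rejects, $H_\xi$ stops.

If the counter machine accepts, then on every $\bar n$ the simulation either runs to acceptance or accepts earlier at the end of a tape. This gives (1). If it rejects, then on sufficiently long tapes no head reaches the last cell. This gives (2). ∎

## 5 Query Construction

Fix $k\ge2$ and a machine $H$. The alphabet consists of the letters $\mathsf l,\mathsf r,\mathsf a,\mathsf b,\mathsf d,\mathsf e$ and the *marks* in $Q\sqcup K\sqcup\{o_1,\dots,o_{k-2}\}$. A vertex *carries* a mark $\lambda$ if it has a loop labelled $\lambda$. The *test* $\langle\lambda\rangle:=\lambda^{\circlearrowleft}$ checks this. The marks $o_m$ only serve to raise the width, and they are absent when $k=2$.

### 5.1 Encoding the tapes

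The structure $\mathcal T(\bar n)$ represents each tape by a cycle. Its vertices are the spots, vertices $c^i_0,\dots,c^i_{n_i}$ for $i\in\{0,1\}$, and vertices $\hat c,\hat p_1,\dots,\hat p_{k-2}$. Its edges are as follows.

- There are edges $c^i_{j-1}\xrightarrow{\mathsf a}c^i_j$ for $j\in[n_i]$, an edge $c^i_{n_i}\xrightarrow{\mathsf b}c^i_0$, and an edge $c^i_0\xrightarrow{\mathsf d}\hat c$.
- A spot $u$ of side $i$ and position $j$ has edges $u\xrightarrow{\mathsf l}c^i_{j-1}$ and $u\xrightarrow{\mathsf r}c^i_j$. It carries its state and its kind.
- The vertex $\hat p_m$ has an edge $\hat p_m\xrightarrow{\mathsf l}\hat c$ and carries $o_m$.

Write $\hat x_i$ for the spot $(s_i,1)$. The following terms describe one tape, from $\hat x_i$ to $\hat c$:
$$
\begin{aligned}
\mathit{cell}_i^{\kappa}&:=\mathsf a\cap\bigcap_{q\in Q_i\setminus\{s_i\}}\mathsf l^{\smile}\langle q\rangle\langle\kappa\rangle\mathsf r,\\
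\mathit{tape}_i&:=\langle s_i\rangle\langle\mathrm{first}\rangle\Big(\mathsf l\cap\mathsf r\big((\mathit{cell}_i^{\mathrm{first}})^{\smile}\cap(\mathit{cell}_i^{\mathrm{mid}})^*\,\mathit{cell}_i^{\mathrm{last}}\,\mathsf b\big)\Big)\mathsf d .
\end{aligned}
$$
A tape of length $n_i$ corresponds to $n_i-2$ iterations of the star.

### 5.2 Threads

We first define three auxiliary terms:
$$
\begin{aligned}
\mathit{link}&:=\mathsf l(\mathsf a+\mathsf a^{\smile}+\mathsf d+\mathsf d^{\smile})^*\mathsf l^{\smile}+\mathsf e+\mathsf e^{\smile},\\
\mathit{pre}_q&:=\sum_{\mathrm{next}(q',\kappa)=q}\langle q'\rangle\langle\kappa\rangle,\\
\mathit{move}_q&:=\begin{cases}\mathsf r\,\mathsf l^{\smile}\langle q\rangle&\text{if }\delta(q)=1,\\ \mathsf l\,\mathsf l^{\smile}\langle q\rangle&\text{if }\delta(q)=0,\\ \mathsf l\,\mathsf r^{\smile}\langle q\rangle&\text{if }\delta(q)=-1.\end{cases}
\end{aligned}
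$$
The relation $\mathit{link}$ is always symmetric. In $\mathcal T(\bar n)$, it relates any two vertices among the spots and the $\hat p_m$. The test $\mathit{pre}_q$ holds at the spots $u$ with $\mathrm{next}(u)=q$. The term $\mathit{move}_q$ leads from a spot $u$ to the spot of the same side with state $q$ and position $\mathrm{pos}(u)+\delta(q)$, if there is one.

The first two threads will keep one vertex of each separator on each side. Their steps are
$$\mathit{pin}_i:=(\mathsf l\,\mathsf l^{\smile}\cap\mathsf r\,\mathsf r^{\smile})+\big(\mathsf r\,\mathsf l^{\smile}\cap\mathsf l(\mathsf a^{\smile})^*\mathsf b^{\smile}(\mathsf a^{\smile})^*\mathsf r^{\smile}\big)+\langle s_i\rangle\,\mathsf e\,\langle f_i\rangle .$$
The first summand joins spots of one side at the same position. The second joins spots at positions $j$ and $j+1$ by going both ways round the cycle.

A *state pair* is a set $\pi=\{q,q'\}$ with $q\in Q_0$ and $q'\in Q_1$. Its thread never rests on the states in $\pi$, but it may jump over a configuration with these states:
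$$
\begin{aligned}
\mathit{jump}_{q,q'}&:=\sum_{q''\in Q}\mathit{pre}_q\Big(\mathit{link}\,\langle q\rangle\,\mathit{pre}_{q'}\,\mathit{move}_{q''}\ \cap\ \mathit{move}_{q'}\,\mathit{pre}_{q''}\,\mathit{link}\ \cap\bigcap_{m\in[k-2]}\mathit{link}\,\langle o_m\rangle\,\mathit{link}\Big),\\
\mathit{out}_\pi&:=\sum_{q''\in Q\setminus\pi}\langle q''\rangle,\\
\mathit{step}_\pi&:=\mathit{out}_\pi\,(\mathit{link}+\mathit{jump}_{q,q'}+\mathit{jump}_{q',q})\,\mathit{out}_\pi .
\end{aligned}
$$
The intersection in a jump has exactly $k$ operands.

**Definition 10.** Let $X=\{x_0,x_1\}$, $Y=\{y_0,y_1\}$, and $P=\{p_1,\dots,p_{k-2}\}$. The query $\Gamma^H_k$ has one answer rule, with head variables $X\cup Y\cup P$ and one further variable $c$. Its *frame atoms* are

- $\mathit{tape}_i(x_i,c)$ and $\langle f_i\rangle(y_i,y_i)$ for $i\in\{0,1\}$;
- $(\langle o_m\rangle\mathsf l)(p_m,c)$ for $m\in[k-2]$;
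- $\mathsf e(z,z')$ for all distinct $z,z'$ that both lie in $X\cup P$ or both lie in $Y\cup P$.

Its *thread atoms* are

- $\mathit{pin}_i^{\approx}(x_i,y_i)$ for $i\in\{0,1\}$;
- $\mathit{step}_\pi^{\approx}(x_i,y_j)$ for all state pairs $\pi$ and all $i,j\in\{0,1\}$ with $s_i,f_j\notin\pi$.

The binary query $\tilde\Gamma^H_k$ has the same body and the head variables $y_0,y_1$.

The two bags $X\cup P\cup\{c\}$ and $X\cup Y\cup P$ show that $\Gamma^H_k$ has tree-width at most $k+1$.

Let $\mathcal A(\bar n)$ extend $\mathcal T(\bar n)$ by two vertices $\hat y_0,\hat y_1$, carrying $f_0,f_1$ respectively, and by $\mathsf e$-edges in both directions between any two of $\hat x_0,\hat x_1,\hat y_0,\hat y_1,\hat p_1,\dots,\hat p_{k-2}$. Then $z\mapsto\hat z$ is a match of $\Gamma^H_k$ in $\mathcal A(\bar n)$, since each thread atom is witnessed by a single $\mathsf e$-edge.

### 5.3 From short runs to small tree-width

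**Lemma 11.** *Suppose that $H$ accepts every $\bar n$ within $N$ steps. Then $\Gamma^H_k$ has semantic tree-width at most $k$, and $\tilde\Gamma^H_2$ is equivalent to a PCoR\* term.*

*Proof.* Write an accepting run as a sequence of spots $w_0,\dots,w_L$ with $(w_i,w_{i+1})\vdash(w_{i+1},w_{i+2})$. The spot $w_i$ has side $i\bmod 2$, and $L$ is odd. The *shape* of the run is the sequence $(q_0,\kappa_0),\dots,(q_L,\kappa_L)$ of its states and kinds. By assumption, only finitely many shapes occur as $\bar n$ varies.

The *ladder* of a shape is the following set of atoms over $P$ and variables $v_0,\dots,v_L$, for all indices in range:
$$
\begin{gathered}
(\langle q_i\rangle\langle\kappa_i\rangle)(v_i,v_i),\qquad \mathit{link}(v_i,v_{i+1}),\qquad \mathit{link}(v_i,v_{i+2}),\qquad \mathit{link}(v_i,p_m),\\
\mathit{move}_{q_{i+2}}(v_i,v_{i+2}),\qquad \mathit{pin}^{\approx}_{i\bmod2}(v_i,v_{i+2}).
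\end{gathered}
$$
Here $v_0:=x_0$ and $v_1:=x_1$, and the other $v_i$ are fresh. Put $z_0:=v_{L-1}$ and $z_1:=v_L$.

Let $\Delta$ have one answer rule for each shape, with the same head as $\Gamma_k^H$. Its body consists of the frame atoms, the ladder, and an atom $E(z_j,y_j)$ for every thread atom $E(x_i,y_j)$. Adding $P$ to each of the sets
$$\{c,v_0,v_1\},\ \{v_0,v_1,v_2\},\ \dots,\ \{v_{L-2},z_0,z_1\},\ \{z_0,z_1,y_0\},\ \{z_1,y_0,y_1\}$$
gives a tree decomposition of width $k$. The equivalence of $\Delta$ and $\Gamma^H_k$ follows from two observations.

*(i) Every match of the frame atoms extends to some ladder.* A match in $\mathcal M$ gives lengths $\bar n$ and a homomorphism $\mathcal T(\bar n)\to\mathcal M$ that sends $\hat x_i,\hat c,\hat p_m$ to the values of $x_i,c,p_m$. The accepting run on $\bar n$ satisfies the ladder of its shape in $\mathcal T(\bar n)$. Its image satisfies that ladder in $\mathcal M$.

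*(ii) For every thread atom $E(x_i,y_j)$, the frame atoms and any ladder imply $E(x_i,z_j)$.* For $E=\mathit{pin}_i^{\approx}$, this is transitivity. For $E=\mathit{step}_\pi^{\approx}$, call $v_a$ *free* if $q_a\notin\pi$. Both $x_i$ and $z_j$ are free. Three consecutive states cannot all lie in $\pi$, because there are no 2-cycles. Thus successive free variables $v_a,v_b$ satisfy $b-a\le3$.

- If $b-a\le2$, the ladder contains $\mathit{link}(v_a,v_b)$.
- If $b-a=3$, then $\pi=\{q_{a+1},q_{a+2}\}$ and $\mathit{jump}_{q_{a+1},q_{a+2}}(v_a,v_b)$ holds. Take $q''=q_b$, and route the $k$ operands through $v_{a+1},v_{a+2},p_1,\dots,p_{k-2}$, respectively.

In both cases $\mathit{step}_\pi(v_a,v_b)$ holds, which proves (ii).

Each $E$ is an equivalence relation. By (ii), the atoms $E(x_i,y_j)$ and $E(z_j,y_j)$ are therefore interchangeable in the presence of the frame atoms and a ladder. Together with (i), this shows that $\Delta$ and $\Gamma^H_k$ are equivalent.

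For $k=2$, eliminate $c,v_0,\dots,v_L$ from each rule, in this order. When a variable $z$ is eliminated, it has two neighbours $z'$ and $z''$. Using intersection and converse, combine its atoms into $t_1(z',z)$, $t_2(z,z)$, and $t_3(z,z'')$, with $t_2=\mathsf I$ if needed. Replace them by $(t_1t_2^{\circlearrowleft}t_3)(z',z'')$. The atoms left on $y_0,y_1$ combine into a single term. The sum of these terms over all shapes defines $\tilde\Gamma^H_2$. ∎

## 6 Decomposition Theorem

We now show that every narrow model of $\Gamma_k^H$ that maps to $\mathcal A(\bar n)$ yields an accepting run.

**Theorem 12 (Decomposition theorem).** *Let $\mathcal B$ be a finite structure with a homomorphism $h\colon\mathcal B\to\mathcal A(\bar n)$. Suppose that $\mathcal B\models\Gamma^H_k(\bar b)$ for a tuple $\bar b$ in a $k$-skeleton of $\mathcal B$. Then $H$ accepts $\bar n$.*

The ladder illustrates the mechanism.

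**Example 13.** Let $k=2$, and consider the separator $\{v_2,v_3\}$ in a ladder with $L\ge5$. The thread of $\pi=\{q_2,q_3\}$ cannot rest on either vertex. It jumps from $v_1$ to $v_4$ along the two routes $v_1,v_2,v_4$ and $v_1,v_3,v_4$. In doing so, it verifies the step $(v_2,v_3)\vdash(v_3,v_4)$. In an arbitrary model, we must show that such a jump still lands on the remaining vertex of the next bag.

### Proof of Theorem 12

A vertex of $\mathcal A(\bar n)$ is *marked* if it carries a mark. The marked vertices are the spots, the $\hat y_i$, and the $\hat p_m$. Each carries exactly one mark from $Q\sqcup\{o_1,\dots,o_{k-2}\}$. Let $R_i$ consist of the spots of side $i$, the vertices $c^i_j$, and $\hat y_i$.

An instance of $\mathit{link}$ or $\mathit{move}_q$ is witnessed by a walk, in which tests are checked at the current vertex and contribute no edges. An instance of $\mathit{jump}_{q,q'}$ or $\mathit{pin}_i$ is witnessed by one walk for each operand of the intersection in the chosen summand. The last summand of $\mathit{pin}_i$ has a single walk.

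**Lemma 14.** *The following hold in $\mathcal A(\bar n)$.*

1. *A walk witnessing $\mathit{link}$ or $\mathit{move}_q$ has no marked inner vertex.*
2. *Suppose that $k$ walks witness $\mathit{jump}_{q,q'}(u_0,u_3)$. Each has exactly one inner occurrence of a marked vertex, called its midpoint. The midpoints carry $q,q',o_1,\dots,o_{k-2}$, respectively. The first two midpoints $u_1,u_2$ satisfy $(u_0,u_1)\vdash(u_1,u_2)\vdash(u_2,u_3)$.*
3. *If an instance of $\mathit{pin}_i$ has one end in $R_i$, then its witnessing walks lie in $R_i$, and no unmarked vertex lies on all of them.*

*Proof.* (1) All inner vertices are among $\hat c$ and the $c^i_j$.

(2) Each walk consists of two walks as in (1), joined at a tested vertex. Each of $u_0,\dots,u_3$ is an end of a $\mathit{move}$, so it is a spot. The tests give $\mathrm{next}(u_a)=\mathrm{st}(u_{a+1})$ for $a\le2$. The two moves give the required positions of $u_2$ and $u_3$.

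(3) The third summand relates only $\hat x_i$ to $\hat y_i$, by one edge. The other summands relate marked vertices and use only $\mathsf l,\mathsf r,\mathsf a,\mathsf b$, and no edge with such a label enters or leaves $R_i$. Let the source have position $j$. For the first summand, the inner vertices of the two walks are $c^i_{j-1}$ and $c^i_j$. For the second, the target has position $j+1$. One walk passes through $c^i_j$, and the other passes through $c^i_{j-1},\dots,c^i_0,c^i_{n_i},\dots,c^i_{j+1}$. ∎

Call a vertex of $\mathcal B$ marked if its image under $h$ is marked, and give it the state carried by that image, if any. Since $h$ maps witnessing walks to witnessing walks, Lemma 14 constrains the walks in $\mathcal B$ as well. We identify the variables in $X\cup Y\cup P$ with their values in $\bar b$. These values are distinct because their marks differ.

**The string of bags.** Let $U$ be the given $k$-skeleton. In the graph induced by $U$, join the two neighbours of every component of $\mathcal B-U$ that has two. The resulting graph has tree-width at most $k$. Take a decomposition of it as in (T4). For every component of $\mathcal B-U$, attach a leaf bag consisting of that component and its neighbours. This gives a tree decomposition of $\mathcal B$ in which adjacent bags share at most $k$ vertices.

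The sets $X\cup P$ and $Y\cup P$ are cliques in $U$. By (T1), there is a path $W_1,\dots,W_\ell$ of the original bags with $X\cup P\subseteq W_1$ and $Y\cup P\subseteq W_\ell$. Define the *separators*
$$S_0:=X\cup P,\qquad S_a:=W_a\cap W_{a+1}\quad(0<a<\ell),\qquad S_\ell:=Y\cup P .$$
Each has $k$ vertices and contains $P$. By (T2), the following hold.

- **(D1)** Every separator meets every walk from $S_0$ to $S_\ell$.
- **(D2)** Every walk from $W_a$ to $S_0$ meets $S_{a-1}$, and every walk from $W_a$ to $S_\ell$ meets $S_a$.
- **(D3)** Every component of $\mathcal B-W_a$ has at most $k$ neighbours.

**Lemma 15.** *Every separator has the form $P\sqcup\{u_0,u_1\}$, where $h(u_i)$ is a marked vertex of $R_i$.*

*Proof.* Let $S$ be a separator. The atom $\mathit{pin}_i^{\approx}(x_i,y_i)$ gives a sequence of $\mathit{pin}_i$-steps, taken in either direction, from $x_i$ to $y_i$. Since $h(x_i)=\hat x_i$, Lemma 14(3) shows that $h$ maps all their witnessing walks into $R_i$. By (D1), $S$ contains a vertex $u_i$ with $h(u_i)\in R_i$. The sets $R_0$, $R_1$, and $h(P)$ are disjoint, so counting gives $S=P\sqcup\{u_0,u_1\}$.

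Suppose that $u_i$ is unmarked. By Lemma 14(3), every step has a witnessing walk that avoids $u_i$. These walks together lead from $x_i$ to $y_i$ and avoid $S$, contrary to (D1). ∎

Thus all vertices of a separator are marked, and the states of $u_0,u_1$ form a state pair. Call a separator *ordinary* if this pair is neither $\{s_0,s_1\}$ nor $\{f_0,f_1\}$.

**Lemma 16.** *Suppose that $S_{a-1}\ne S_a$ and that at least one of them is ordinary. Then $h(S_{a-1}\setminus P)$ and $h(S_a\setminus P)$, suitably ordered, are configurations, and one is the $\vdash$-successor of the other.*

*Proof.* The threads are symmetric relations, and (D1)–(D3) are symmetric in the two ends of the string. We may therefore assume that $S_{a-1}$ is ordinary. Write
$$S:=S_{a-1}=P\sqcup\{u,v\},\qquad S_a=P\sqcup\{v,w\},\qquad W_a=S\sqcup\{w\}.$$
By Lemma 15, all vertices of $W_a$ are marked, and $h(u)$ and $h(w)$ lie in the same set $R_i$.

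Let $\pi$ be the state pair of $S$. As $S$ is ordinary, the query has an atom $\mathit{step}_\pi^{\approx}(x,y)$ with $x\in X$ and $y\in Y$. Take a sequence of $\mathit{step}_\pi$-steps, in either direction, from $x$ to $y$. All vertices of this sequence have states outside $\pi$, so none belongs to $S$.

By (D1), $x$ and $y$ lie in different components of $\mathcal B-S$. Consider the last step whose ends lie in different components, and let $g$ be its end in the component of $y$. Every witnessing walk of this step has an inner vertex in $S$. By Lemma 14(1), the step is not a $\mathit{link}$, so it is a jump. By Lemma 14(2), its $k$ midpoints are distinct and lie in $S$. Hence they are exactly the vertices of $S$. In particular, $g$ is joined to every vertex of $S$ by a walk without marked inner vertices.

We claim that $g=w$. Otherwise, $g$ lies in a component $C$ of $\mathcal B-W_a$. The walks just mentioned have no inner vertex in $W_a$, so all $k$ vertices of $S$ are neighbours of $C$. By (D3), $C$ has no other neighbour. Thus $C$ is also a component of $\mathcal B-S$, and so it contains $y$. There is then a walk from $u$ to $y$ inside $C\cup\{u\}$. This walk avoids $S_a$, contrary to (D2).

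So $w$ is an end of a jump whose first two midpoints are $u$ and $v$, in some order. We apply Lemma 14(2), using that $h(u)$ and $h(w)$ have the same side.

- If $w$ is the target of the jump, then $(h(u),h(v))\vdash(h(v),h(w))$.
- If $w$ is its source, then $(h(w),h(v))\vdash(h(v),h(u))$. ∎

*Proof of Theorem 12.* The state pair of $S_0$ is $\{s_0,s_1\}$, and that of $S_\ell$ is $\{f_0,f_1\}$. Let $a_1$ be the least index with state pair $\{f_0,f_1\}$. Let $a_0<a_1$ be the greatest index below it with state pair $\{s_0,s_1\}$. All separators strictly between them are ordinary. Consecutive separators share a vertex outside $P$, so $a_1\ge a_0+2$.

Hence Lemma 16 applies whenever $a_0<a\le a_1$ and $S_{a-1}\neq S_a$. Two spots form a configuration in at most one order, so the resulting steps fit together into a single sequence. It starts at the initial configuration, because only $\hat x_i$ carries $s_i$. It ends at a final configuration. By Lemma 8, $H$ accepts $\bar n$. ∎

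## 7 Undecidability

We combine Lemma 11 and Theorem 12 for the machines $H=H_\xi$ of Proposition 9. When $\xi\in Z_1$, we fix lengths $\bar n$ that $H$ does not accept and put $\mathcal A:=\mathcal A(\bar n)$. Recall that $\Gamma^H_k$ has a match in $\mathcal A$.

*Proof of Theorem 1.* (Upper bound) Enumerate the regular queries of tree-width at most $k$, and test each for equivalence with the input [16].

(Lower bound, $k\ge2$) If $\xi\in Z_0$, then $\Gamma^H_k$ has semantic tree-width at most $k$ by Lemma 11.

Let $\xi\in Z_1$, and suppose that $\Gamma^H_k$ is equivalent to a query $\Delta$ of tree-width at most $k$. Then $\Delta$ has an answer in $\mathcal A$. Proposition 6 gives a structure that satisfies the hypotheses of Theorem 12. Hence $H$ accepts $\bar n$, a contradiction.

Thus the set of $\xi$ for which $\Gamma^{H_\xi}_k$ has semantic tree-width at most $k$ contains $Z_0$ and is disjoint from $Z_1$. It is recursively enumerable, so it is $\Sigma^0_1$-complete.

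(Lower bound, $k=1$) We use $\tilde\Gamma^H_2$. If $\xi\in Z_0$, this query is equivalent to a PCoR\* term, so it has semantic tree-width at most $1$.

Let $\xi\in Z_1$, and suppose that it is equivalent to a query of tree-width at most $1$. Proposition 5 gives a finite structure of tree-width at most $2$ that maps to $\mathcal A$ and contains a match of $\Gamma^H_2$. Its whole vertex set is a $2$-skeleton, which again contradicts Theorem 12. We conclude as before.

Finally, $\tilde\Gamma^H_2$ can be written with tree-width at most $2$. Keep the $\mathsf e$-atoms between $y_0$ and $y_1$ in the answer rule, and move all other atoms to an auxiliary rule with head $(y_0,y_1)$. That rule has the bags $X\cup\{c\}$, $X\cup\{y_0\}$, and $X\cup\{y_1\}$. ∎

*Proof of Theorem 2.* PCoR\* terms are regular queries of tree-width at most $1$. So the case $k=1$ above shows that $\tilde\Gamma^H_2$ is equivalent to a term if $\xi\in Z_0$, and to none if $\xi\in Z_1$.

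For the second statement, view $\tilde\Gamma^H_2$ as a conjunctive program of CPDL⁺, and let $\psi$ be the formula saying that this program has a successor. If $\xi\in Z_0$, then $\psi$ is equivalent to an ICPDL formula, since the term from Lemma 11 does not use $\top$.

Let $\xi\in Z_1$, and suppose that $\psi$ is equivalent to an ICPDL formula $\psi'$. Introduce a fresh proposition for each vertex of $\mathcal A$. A formula $\chi$ of PDL with converse can state that, on the current connected component, these propositions define a homomorphism to $\mathcal A$. The formula $\psi'\wedge\chi$ holds at $\hat y_0$ in $\mathcal A$ with its natural labelling.

Every satisfiable ICPDL formula has a model of tree-width at most $2$ [11]. In such a model of $\psi'\wedge\chi$, the witnesses for $\psi$ form a finite connected substructure. It has tree-width at most $2$, maps to $\mathcal A$, and contains a match of $\Gamma^H_2$. This contradicts Theorem 12. Both definability problems therefore separate $Z_0$ from $Z_1$. ∎

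**Remark 17 (Other notions of width).** Let $k\ge2$. The proof of Theorem 1 restricts only the answer rules of $\Delta$, so the problem stays undecidable if auxiliary rules may have any tree-width.

It also stays undecidable under the stricter convention of [8], where the graph of a binary rule includes an edge between its head variables. To see this, use $\tilde\Gamma^H_k$. The rewriting from Lemma 11 has width at most $k$ under this convention. Conversely, the unfolding in Proposition 5 now has tree-width at most $k$, so Theorem 12 applies. The same two observations show that equivalence to a possibly infinite union of conjunctive queries of tree-width at most $k$ is undecidable.

**Remark 18 (Fixed alphabet).** Eight letters suffice. Take two new letters $\mathsf g,\mathsf m$ and number the marks from $1$. Represent the $j$-th mark at a vertex by a fresh cycle spelling $\mathsf g\mathsf m^j\mathsf g$, and test it by $(\mathsf g\mathsf m^j\mathsf g)^{\circlearrowleft}$. In $\mathcal A(\bar n)$, each test holds at the same vertices as before, and the new vertices lie on no witnessing walk. The proofs are unchanged.

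## 8 Evaluation without Rewriting

*Proof of Theorem 4.* We first make the query Boolean. Put fresh loop labels on the given tuple of $\mathcal M$, and require these loops at the head variables of $\Gamma$. This does not increase semantic tree-width. By Proposition 5 and preservation under homomorphisms, $\mathcal M\models\Gamma$ holds if and only if some finite structure of tree-width at most $k+1$ satisfies $\Gamma$ and maps to $\mathcal M$.

Consider finite binary trees labelled by possibly empty structures on subsets of $k+2$ fixed names. As for strings in [15], such a tree denotes the structure obtained by gluing equal names at adjacent nodes. Up to isomorphism, these trees denote exactly the finite structures of tree-width at most $k+1$.

Regular queries and the gluing are definable in MSO. From $\Gamma$ and $k$ we can therefore compute a tree automaton that accepts the trees whose gluing satisfies $\Gamma$ [5].

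A second tree automaton guesses a homomorphism from each node label to $\mathcal M$, and checks that adjacent guesses agree on common names. Its states are partial maps from the names to $|\mathcal M|$, of which there are $\|\mathcal M\|^{O(k)}$. It accepts exactly the trees whose gluing maps to $\mathcal M$.

Hence $\mathcal M\models\Gamma$ if and only if the two automata accept a common tree. This can be tested in time polynomial in their sizes. ∎
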